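# Algebraic periods of the Álvarez class, rigidity of tautness, and Haefliger's realization problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that compactness forces an arithmetic condition on the holonomy of every solvable Lie foliation. We deduce that a non-taut Riemannian foliation of a closed manifold with solvable structural algebra has a period of its Álvarez class equal to the logarithm of an algebraic number other than 1. We then show that tautness is invariant under deformation for solvable structural algebras, and for all Riemannian foliations of codimension at most three. This answers a question of Nozawa in these cases. We also exhibit a Lie algebra that is not the structural algebra of any Riemannian foliation of a closed manifold, and a compactly generated pseudogroup of isometries that no foliation of a closed manifold realizes.

## 1. Introduction

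Manifolds are connected, and foliations and equivalences of pseudogroups are smooth.

Let $\mathcal F$ be a Riemannian foliation of a closed manifold $M$. Álvarez López [1] proved that the basic component $\kappa_b$ of the mean curvature form is closed, and that its class $\xi(\mathcal F)$ does not depend on the bundle-like metric. Using Masa's theorem [10], he showed that $\xi(\mathcal F)=0$ if and only if $\mathcal F$ is *taut*, meaning that its leaves are minimal for some metric. We regard $\xi(\mathcal F)$ as an element of $H^1(M;\mathbb R)$, into which the first basic cohomology group injects.

### Previous results

**Deformations.** Nozawa proved that $\xi$ is continuous in smooth families of Riemannian foliations [16]. He also proved that its periods are logarithms of algebraic integers when the holonomy group of a leaf closure in the frame bundle is polycyclic [15]. Hence $\xi$ is constant in families if $\pi_1M$ is polycyclic or the leaves have polynomial growth.

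In general $\xi$ does vary, as Meigniez's solvable Lie foliations show [11, 12]. Nozawa asked whether tautness is nevertheless invariant under deformation [16, Question 5]. He left open even whether an $\mathrm{Aff}_+(\mathbb R)$-Lie foliation can be deformed to an $\mathbb R^2$-Lie foliation when $\dim M>4$.

**Realization.** Haefliger asked which subgroups of a simply connected Lie group $G$ are holonomy groups of $G$-Lie foliations of closed manifolds. For nilpotent $G$, every finitely generated dense subgroup occurs [7]. For solvable $G$, Meigniez realized the finitely generated subgroups containing a cocompact polycyclic subgroup [11, 12]. Restrictions on $G$ itself are known when the leaves have dimension one [6, 9].

More generally, holonomy pseudogroups of foliations of closed manifolds are *compactly generated*, and Haefliger asked whether this condition suffices [8]. Meigniez [13] found a counterexample on the line. It contains a contraction, so it does not settle the Riemannian case.

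### New results

Say that a Lie algebra has **type (S)** if it is the direct sum of a semisimple ideal and a solvable ideal. Either ideal may be zero. In a *smooth family* of Riemannian foliations, both the foliations and their transverse metrics depend smoothly on the parameter.

**Theorem A.** *Let $(\mathcal F_t)$ be a smooth family of Riemannian foliations of a closed manifold $M$, parametrized by an interval. Suppose that the structural algebra of every non-taut $\mathcal F_t$ has type (S). Then either all the $\mathcal F_t$ are taut or none is.*

*The hypothesis holds automatically if the codimension is at most $3$, or if $\pi_1M$ contains no non-abelian free group.*

**Theorem B.** *Let $\mathcal F$ be a Riemannian foliation of a closed manifold, with structural algebra $\mathfrak g$ of type (S). If $\mathcal F$ is not taut, then $\exp\int_\gamma\kappa_b$ is an algebraic number different from $1$ for some loop $\gamma$. If $\mathfrak g$ is unimodular, this number is algebraic for every loop.*

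**Theorem C.** *Let $G$ be a simply connected solvable Lie group, and let $\Gamma$ be the holonomy group of a $G$-Lie foliation of a closed manifold. Then the elements $\gamma\in\Gamma$ for which all eigenvalues of $\operatorname{Ad}\gamma$ have algebraic absolute value span the vector space $G/[G,G]$.*

**Corollary 1.** *For real $s$, let $\mathfrak g_s$ be the Lie algebra with basis $X,Y,Z$ and brackets*
$$[X,Y]=Y,\qquad [X,Z]=sZ,\qquad [Y,Z]=0.$$
*For all but countably many $s$, and for every irrational algebraic $s$, no closed manifold carries a $\mathfrak g_s$-Lie foliation. In particular, $\mathfrak g_{\sqrt2}$ is not the structural algebra of any Riemannian foliation of a closed manifold.*

**Corollary 2.** *Let $\tau\in(0,\frac12)$ be transcendental. Let $\Gamma\subset G=\mathrm{Aff}_+(\mathbb R)$ be generated by*
$$x\mapsto x+1,\qquad x\mapsto\tau x,\qquad x\mapsto(1-\tau)x .$$
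*The pseudogroup of isometries of the hyperbolic plane generated by $\Gamma$ is compactly generated. It is not equivalent to the holonomy pseudogroup of any foliation of a closed manifold.*

Thus Haefliger's question has a negative answer for Riemannian pseudogroups, and even for Lie pseudogroups. I know of no earlier example of the kind in either corollary.

Two questions remain open. Theorem A does not cover structural algebras whose Levi factor acts nontrivially on the radical. Theorem C gives a necessary condition, and I do not claim that it is sufficient.

### The underlying theorem

For $\mathbb K=\mathbb R$ or $\mathbb C$, the group $\mathrm{Aff}(\mathbb K)$ acts isometrically on the hyperbolic upper half-space $\mathbb H_{\mathbb K}=\mathbb K\times\mathbb R_{>0}$ by
$$(x,y)\mapsto(\lambda x+b,\,|\lambda|y).$$
Call a homomorphism $\rho:\pi_1M\to\mathrm{Aff}(\mathbb K)$ **submersive** if there is a $\rho$-equivariant submersion $\widetilde M\to\mathbb H_{\mathbb K}$. Its linear part $\lambda:H_1(M;\mathbb Z)\to\mathbb K^\times$ is then a **submersive character**. A class in $H^1(M;\mathbb R)$ is **nonsingular** if it contains a nowhere vanishing closed form.

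**Theorem D.** *Let $M$ be a closed manifold. Let $\Lambda(M)\subset H_1(M;\mathbb Z)$ be the subgroup on which every submersive character takes algebraic values. Then:*

*(a) no nonsingular class vanishes on $\Lambda(M)$;*

*(b) the submersive characters have only finitely many restrictions to $\Lambda(M)$.*

To prove (a), we view the homology of the universal abelian cover as a module over the group ring of the translations. Hyperbolic geometry restricts its support. A fibration over the circle then produces a finite-dimensional rational space of translations that is preserved by a dilation.

This use of commutative algebra is in the spirit of Bieri–Strebel [3] and Roseblade [18]. Sections 2 and 3 prove Theorem D, and Sections 4–6 deduce the other results.

## 2. A vanishing lemma

Put $\pi=\pi_1M$, $\pi'=[\pi,\pi]$, $Q=\pi/\pi'$ and $M'=\pi'\backslash\widetilde M$. Triangulate $M$ and lift the triangulation to its covers.

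Let $\mathcal O$ be a commutative ring and $\psi:\pi'\to\mathcal O^\times$ a homomorphism. The complex $C_*(M';\mathcal O)$ is the quotient of $C_*(\widetilde M)\otimes\mathcal O$ by the relations
$$n\sigma\otimes s=\sigma\otimes\psi(n)s\qquad(n\in\pi').$$
It is free over $\mathcal O$, with one generator for each simplex of $M'$. All chains have finite support.

Under any $\rho:\pi\to\mathrm{Aff}(\mathbb K)$, an element $n\in\pi'$ acts as a translation. We denote its translation vector by $b(n)$.

**Lemma 2.1.** *Let $\rho$ be submersive. Let $\mathcal O=\bigoplus_{a\in\mathbb K}\mathcal O_a$ be an integral domain graded by the additive group of $\mathbb K$, with fraction field $L$. If $\psi(n)\in\mathcal O_{b(n)}$ for all $n\in\pi'$, then $H_*(M';L)=0$.*

*Proof.* Let $f=(x,y)$ be an equivariant submersion. Write $x_\sigma$ for the value of $x$ at the barycentre of a simplex $\sigma$ of $\widetilde M$. The sets $f(\sigma)$ have uniformly bounded hyperbolic diameter. So on each simplex, $y$ varies by a bounded factor and $x$ varies by $O(y)$.

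Say that a chain *lies over* $X\subset\mathbb K$ if it is a sum of terms $\sigma\otimes s$ with $s$ homogeneous and $x_\sigma+\deg s\in X$. The quantity $x_\sigma+\deg s$ respects the defining relations, because $x_{n\sigma}=x_\sigma+b(n)$.

*Two flows.* Give $\widetilde M$ a metric lifted from $M$, and lift vector fields from $\mathbb H_{\mathbb K}$ orthogonally to the fibres of $f$. Since $M$ is compact, lifting increases lengths by at most a constant factor.

The field $-y\partial_y$ gives a flow $\Psi_t$ of bounded speed. It commutes with $\pi$, preserves $x$, and multiplies $y$ by $e^{-t}$. A constant horizontal field $v\in\mathbb K$ also gives a complete flow, since $y$ is constant along its orbits. This flow commutes with $\pi'$, and its time-one map $\Phi_v$ adds $v$ to $x$.

Fix a $\pi$-equivariant chain map $\theta$ from singular to simplicial chains of $\widetilde M$. Choose it to be the identity on simplicial chains and to send each singular simplex into the smallest subcomplex containing its image. Such a map is constructed by induction on dimension, together with a homotopy to the identity, because singular and simplicial homology agree on each subcomplex.

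*Moving a cycle.* Let $z=\sum\sigma_i\otimes s_i$ be a $j$-cycle over $\mathcal O$, with the $s_i$ homogeneous. It suffices to show that $z$ bounds over $L$.

The set $X=\bigcup_i(x(\sigma_i)+\deg s_i)$ is compact. Choose $v$ with $X\cap(X+v)=\emptyset$, and a singular chain $w$ with $\partial w=\Phi_vz-z$. Put
$$z_t=\theta\Psi_tz,\qquad z_t'=\theta\Psi_t\Phi_vz,\qquad w_t=\theta\Psi_tw.$$
As $t\to\infty$, the following hold.

1. The cycle $z_t$ is homologous to $z$, and $z'_t-z_t=\partial w_t$.
2. The cycles $z_t$ and $z_t'$ lie over $O(e^{-t})$-neighbourhoods of $X$ and $X+v$, respectively.
3. All three chains are carried by a subcomplex $K_t\subset M'$ on which $y=O(e^{-t})$, and which lies within distance $O(t)$ of a fixed point.

The deck group $Q$ is abelian, so $K_t$ has $O(t^k)$ simplices, where $k=\operatorname{rank}Q$.

*A determinant.* Choose lifts of the simplices of $K_t$, and consider the matrix of
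$$\partial:C_{j+1}(K_t;\mathcal O)\to C_j(K_t;\mathcal O).$$
By (3), its $(\sigma,\tau)$ entry is a sum of homogeneous elements of degrees $x_\tau-x_\sigma+O(e^{-t})$. Its rank $r$ over $L$ is $O(t^k)$.

Suppose that $z_t$ is not in the image over $L$. Choose columns $\tau_1,\dots,\tau_r$ forming a basis of the image, and append the column $z_t$. Choose rows $\sigma_0,\dots,\sigma_r$ giving a nonzero minor. As a function of its last column, this minor is a linear form $\varphi$ that vanishes on the image. Hence
$$\varphi(z_t)=\varphi(z_t')\ne0.$$

Put $c=\sum x_{\tau_i}-\sum x_{\sigma_i}$ and expand the determinant. Every degree occurring in $\varphi(z_t)$ is within $O(t^ke^{-t})$ of $c+X$. Every degree occurring in $\varphi(z'_t)$ is within $O(t^ke^{-t})$ of $c+X+v$. For large $t$ these two regions are disjoint, which is a contradiction. So $z_t$, and hence $z$, bounds over $L$. ∎

## 3. Proof of Theorem D

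### Part (b)

The submersive homomorphisms form an open subset of $\operatorname{Hom}(\pi,\mathrm{Aff}(\mathbb K))$. This is the Ehresmann–Thurston principle, and here it has a short proof. Let $f$ be a $\rho$-equivariant submersion. Choose $\phi\ge0$ in $C_c^\infty(\widetilde M)$ whose $\pi$-translates sum to $1$. The convex combination
$$f'(p)=\sum_{\gamma\in\pi}\phi(\gamma^{-1}p)\,\rho'(\gamma)f(\gamma^{-1}p)$$
is $\rho'$-equivariant. If $\rho'$ is near $\rho$, then $f'$ is $C^1$-close to $f$ on a compact fundamental domain, so it is a submersion.

The space $\operatorname{Hom}(\pi,\mathrm{Aff}(\mathbb K))$ is semialgebraic. It is therefore a finite union of connected real-analytic manifolds [4, §2.9]. Consider one of these that contains a submersive homomorphism. For $q\in\Lambda(M)$, the analytic function $\rho\mapsto\lambda_\rho(q)$ takes only algebraic values on a nonempty open subset of it, so it is constant. This proves (b).

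### Part (a): setup

Each character $\lambda$ is algebraic on a subgroup of $Q$ with torsion-free quotient. Descending chains of such subgroups stabilize. So there are finitely many submersive $\rho_i:\pi\to\mathrm{Aff}(\mathbb K_i)$, with linear parts $\lambda_i$, such that
$$\Lambda(M)=\{q\in Q:\text{all }\lambda_i(q)\text{ are algebraic}\}.$$

Suppose that a nonsingular class $\eta$ vanishes on $\Lambda(M)$. The nonsingular classes form an open cone, and the annihilator of $\Lambda(M)$ is a rational subspace. As in Tischler's theorem [19], we may therefore assume that $\eta$ is the class of a fibration $M\to S^1$ with connected fibre $F$. Then $M'\cong F'\times\mathbb R$, where $F'\to F$ is a regular cover with group $Q_0=\ker\eta$. Choose the triangulation so that $F$ is a subcomplex.

Regard $A=\bigoplus_i\mathbb K_i$ as a vector space over $\mathbb Q$, and let $Q$ act on it through the $\lambda_i$. Let $R=\mathbb C[A]$ be its group algebra, with basis $(T^a)_{a\in A}$. The translation parts of the $\rho_i$ give a homomorphism $b:\pi'\to A$. Using $\psi(n)=T^{b(n)}$, set
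$$H=H_*(M';R)=H_*(F';R),\qquad \Sigma=\{P\in\operatorname{Spec}R:H_P\neq0\}.$$
An element $\gamma\in\pi$ with image $q\in Q$ acts semilinearly on chains by $\sigma\otimes s\mapsto\gamma\sigma\otimes q(s)$. Hence $\Sigma$ is $Q$-invariant.

Below, $B$ always denotes a finitely generated subgroup of $A$. The ring $\mathbb C[B]$ is a Laurent polynomial ring, and $R$ is free over it.

### Step 1. The subspace attached to a prime

Let $P$ be a prime of $R$. For a finite-dimensional rational subspace $D\subset A$, put
$$h_P(D)=\dim_{\mathbb Q}D-\operatorname{trdeg}_{\mathbb C}\bigl(\mathbb C[D]/(P\cap\mathbb C[D])\bigr).$$
If $B$ spans $D$, this is the height of $P\cap\mathbb C[B]$. The function $h_P$ is nondecreasing. Submodularity of transcendence degree gives
$$h_P(D+D')+h_P(D\cap D')\ge h_P(D)+h_P(D').$$

Define $\operatorname{ht}P=\sup_Dh_P(D)$, and suppose that it is finite. By the inequality, the subspaces attaining the supremum are closed under intersection. So there is a smallest one, which we call $D(P)$. It satisfies $D(qP)=qD(P)$ for $q\in Q$. Also, $P'\subsetneq P$ implies $\operatorname{ht}P'<\operatorname{ht}P$, as one sees in $\mathbb C[B]$ for large $B$.

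Call a subset of $\operatorname{Spec}R$ **$m$-thin** if it is a finite union of sets $V(\mathfrak pR)$, where each $\mathfrak p$ is a prime of height at least $m$ in some $\mathbb C[B]$. The union of all $m$-thin sets is $\{P:\operatorname{ht}P\ge m\}$.

We will use the compactness of $\operatorname{Spec}R$ in the constructible topology. In that topology, Zariski closed sets are closed and $m$-thin sets are open.

### Step 2. The set $\Sigma$ contains a prime of finite height

We use the acyclicity argument of Peskine and Szpiro [17]. Put $d=\dim M$ and $C_*=C_*(M';R)$. The module $H_0$ surjects onto $\mathbb C$, so $H\ne0$. Let $j$ be maximal with $H_j\neq0$, and choose
$$0\ne z\in H_j\subset C_j/\partial C_{j+1}.$$
The module on the right has a free resolution of length at most $d$.

Suppose that all primes of $\Sigma$ have height greater than $d$. By compactness, $V(\operatorname{Ann}z)$ lies in a $(d+1)$-thin set. So $z$ is killed by an ideal $J$ of height greater than $d$ in some $\mathbb C[B]$.

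This ring is regular, so $\operatorname{Ext}^i_{\mathbb C[B]}(\mathbb C[B]/J,-)$ vanishes on free modules for $i\le d$. Dimension shifting gives
$$\operatorname{Hom}_{\mathbb C[B]}(\mathbb C[B]/J,\ C_j/\partial C_{j+1})=0.$$
This contradicts $z\ne0$.

Let $h<\infty$ be the least height of a prime in $\Sigma$, and put
$$\mathcal D=\{D(P):P\in\Sigma,\ \operatorname{ht}P=h\}.$$
This is a nonempty $Q$-invariant set of finite-dimensional rational subspaces of $A$.

### Step 3. The set $\mathcal D$ consists of finitely many $Q_0$-orbits

For a finite subcomplex $K\subset F'$, write $H(K)=H_*(K;R)$. This module is finitely generated, since it comes from some $\mathbb C[B]$ by flat base change.

For finite $K'\supset K$, the support of the image of $H(K)\to H(K')$ is therefore Zariski closed. These supports decrease as $K'$ grows, and their intersection lies in $\Sigma$. Compactness gives the following statement.

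> For every finite $K$ there are a finite $K^+\supset K$ and an $h$-thin set $\Theta(K)$ such that $H(K)_P\to H(K^+)_P$ is zero for all $P\notin\Theta(K)$.

Since $F$ is compact, there is a finite subcomplex $K_0$ whose $Q_0$-translates cover $F'$. For each simplex $\sigma$ of $F'$, choose $q_\sigma\in Q_0$ with $\sigma\subset q_\sigma K_0$. If $\tau$ is a face of $\sigma$, then $q_\sigma^{-1}q_\tau$ belongs to the finite set
$$\Omega=\{q\in Q_0:qK_0\cap K_0\neq\emptyset\}.$$
Define $K_{j+1}=\Omega K_j^+$ and $\Theta=\bigcup_{j\le d}\Theta(K_j)$.

Let $P\notin Q_0\Theta$. We construct a contraction $s$ of $C_*(F';R)_P$ by induction on dimension, with $s\sigma$ carried by $q_\sigma K_j^+$ for each $j$-simplex $\sigma$. The chain $\sigma-s\partial\sigma$ is a cycle carried by $q_\sigma K_j$. Since $q_\sigma^{-1}P\notin\Theta(K_j)$, it bounds in $q_\sigma K_j^+$ after localization at $P$. Take $s\sigma$ to be a chain that it bounds there.

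It follows that $\Sigma\subset Q_0\Theta$. Now let $P$ have height $h$ and lie in one of the finitely many sets $V(\mathfrak pR)$ forming $\Theta$, where $\mathfrak p\subset\mathbb C[B]$. Comparing heights gives $P\cap\mathbb C[B]=\mathfrak p$ and $D(P)\subset\mathbb QB$. The values of $h_P$ on subspaces of $\mathbb QB$ depend only on $\mathfrak p$. So $\mathfrak p$ determines $D(P)$, which completes this step.

### Step 4. Every $D\in\mathcal D$ has nonzero projection to every $\mathbb K_i$

Let $P\in\Sigma$ have height $h$, and let $L$ be the fraction field of $R/P$. We first show that
$$H_*(M';L)\ne0.\tag{3.1}$$

Choose $B$ such that $\mathfrak p=P\cap\mathbb C[B]$ has height $h$. Let $u_1,\dots,u_h$ be a regular system of parameters of $\mathbb C[B]_{\mathfrak p}$. By flatness, it is a regular sequence in $R_P$.

The ring $R_P/\mathfrak pR_P$ is reduced, because every extension $\mathbb C[B]\subset\mathbb C[B']$ is smooth in characteristic zero. It has only one prime, because primes strictly inside $P$ have height less than $h$. So it equals $L$, and the Koszul complex on $u_1,\dots,u_h$ resolves $L$ over $R_P$.

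By minimality of $h$, the nonzero module $H_P$ is supported only at $PR_P$. Hence every $u_j$ acts locally nilpotently on it. A locally nilpotent endomorphism of a nonzero module is not injective. So the cone of $u_1$ on $(C_*)_P$ has nonzero homology, and all the $u_j$ again act locally nilpotently on that homology. Taking the cones of $u_2,\dots,u_h$ in turn proves (3.1).

Now suppose that $D(P)$ lies in $A^i=\bigoplus_{j\ne i}\mathbb K_j$. Let $\mathcal O_0$ be the image of $\mathbb C[A^i]$ in $R/P$. We claim that the surjection from the group ring $\mathcal O_0[\mathbb K_i]$ onto $R/P$ is injective.

A nonzero element of its kernel would involve only finite-dimensional subspaces $D'\subset A^i$ and $D''\subset\mathbb K_i$, and we may take $D'\supset D(P)$. It would be an algebraic relation forcing
$$h_P(D'\oplus D'')>h_P(D')=h,$$
which is impossible.

Thus $R/P$ is a domain graded by $\mathbb K_i$, and the degree of $\psi(n)$ is the translation vector of $\rho_i(n)$. Lemma 2.1 now contradicts (3.1).

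### Step 5. Conclusion

Choose $D\in\mathcal D$, and $u\in Q$ with $\eta(u)=1$. By Step 3, there are two exponents $m$ for which the subspaces $u^mD$ lie in the same $Q_0$-orbit. So some $q\in Q$ satisfies $qD=D$ and $\eta(q)\neq0$.

By Step 4, multiplication by $\lambda_i(q)$ preserves a nonzero finite-dimensional rational subspace of $\mathbb K_i$. Hence every $\lambda_i(q)$ is algebraic, and $q\in\Lambda(M)$. This contradicts the choice of $\eta$ and proves Theorem D. ∎

## 4. From foliations to submersive characters

A *nilmanifold* is a quotient of a simply connected nilpotent Lie group by a lattice. A point is allowed.

A **model** for a closed manifold $N$ consists of:

- a Lie group $E$ and a principal $E$-bundle $Y\to Z$, where $Z$ is a nilmanifold and $Y$ is connected and simply connected;
- a homomorphism $\operatorname{hol}:\pi_1N\to E$ and an equivariant submersion $\widetilde N\to Y$.

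We let $E$ act on the left. Since $Z$ is aspherical, the identity component $G$ of $E$ is simply connected. Moreover, $\Delta=E/G$ is $\pi_1Z$, and $G\backslash Y=\widetilde Z$.

**Lemma 4.1.** *For each nonzero continuous homomorphism $\chi:E\to\mathbb R$, there is a $\chi$-equivariant submersion $Y\to\mathbb R$. In particular, $\chi\circ\operatorname{hol}$ is a nonsingular class on $N$.*

*Proof.* Smooth equivariant functions exist, since they are the sections of a bundle over $Z$ with contractible fibre. If $\chi|_G\neq0$, every such function is a submersion. Otherwise $\chi$ factors through $\Delta$. By Mal'cev's theorem it then extends to a nonzero homomorphism $\widetilde Z\to\mathbb R$, which we compose with $Y\to\widetilde Z$. ∎

**Lemma 4.2.** *Suppose that the Lie algebra of $E$ has dimension at most $d$ and is a direct sum of ideals $\mathfrak s\oplus\mathfrak r$, with $\mathfrak s$ semisimple and $\mathfrak r$ solvable. Suppose that $\operatorname{Ad}E$ is triangularizable on $\mathfrak r_{\mathbb C}$. Then for each diagonal character $\nu$, the function $|\nu\circ\operatorname{hol}|$ is a product of at most $d(d+2)$ absolute values of submersive characters of $N$.*

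*Proof.* We use the following fact about abstract group cohomology.

> $(*)$ If a character $\mu$ is nontrivial on a nilpotent normal subgroup, then all cohomology with coefficients in $\mathbb C_\mu$ vanishes.

Indeed, $\mu$ is then nontrivial on a subnormal cyclic subgroup. The cohomology of that subgroup vanishes, and the Hochschild–Serre spectral sequence carries the vanishing up the subnormal series.

*Reduction to generating characters.* Put
$$\mathfrak n=[\mathfrak r_{\mathbb C},\mathfrak r_{\mathbb C}],\qquad\mathfrak a=\mathfrak r_{\mathbb C}/\mathfrak n,\qquad V=\mathfrak n/[\mathfrak n,\mathfrak n].$$
Decompose $V$ into generalized weight spaces $V_\alpha$ for $\mathfrak a$. Each weight $\alpha$ is the differential of a diagonal character of $E$, so $E$ fixes it. The map
$$\mathfrak a\otimes V_\alpha\to V_\alpha,\qquad a\otimes v\mapsto[a,v]-\alpha(a)v$$
is therefore $E$-equivariant. Let $U_\alpha$ be its cokernel.

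Iterating this map filters $V_\alpha$, with successive quotients that are quotients of $\mathfrak a^{\otimes j}\otimes U_\alpha$ for $j\le d$. The module $U_0=\mathfrak n/[\mathfrak r_{\mathbb C},\mathfrak n]$ is a quotient of $\mathfrak a^{\otimes2}$. The algebra $\mathfrak n$ is nilpotent, and its lower central quotients are quotients of $V^{\otimes j}$ for $j\le d$.

Hence $\nu$ is a product of at most $d(d+2)$ characters $\mu$, each a composition factor of $U=\mathfrak a$ or of $U=U_\alpha$ with $\alpha\ne0$. It suffices to show that $\mu\circ\operatorname{hol}$ is submersive whenever $|\mu|\not\equiv1$.

*An affine representation.* The group $G$ acts on $U$ by scalars, so $U\otimes\mu^{-1}$ is a $\Delta$-module. By $(*)$, there are no nontrivial extensions between distinct characters of $\Delta$. Hence $\mathbb C_\mu$ is a quotient of $U$.

Put $G_1=G$ if $U=\mathfrak a$, and $G_1=[G,G]$ otherwise. In both cases $G_1$ is simply connected and $\mu|_{G_1}=1$. Extend the quotient map $U\to\mathbb C_\mu$ by zero on $\mathfrak s$ and integrate it. This gives a nonzero $E$-equivariant homomorphism $b:G_1\to\mathbb C_\mu$.

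The obstruction to extending $b$ to a cocycle on $E$ lies in $H^2(E/G_1;\mathbb C_\mu)$. This group vanishes by $(*)$, applied to $\Delta$ in the first case and to $G/G_1$ in the second. Choose an extension, again called $b$.

This cocycle is smooth. It is enough to check this on $G$, and only the second case needs an argument. There, choose $g_0\in G$ with $\mu(g_0)\ne1$ and use the identity
$$(1-\mu(g_0))\,b(g)=b(gg_0g^{-1}g_0^{-1})+(1-\mu(g))\,b(g_0).$$

If $\mu$ is real, take $\mathbb K=\mathbb R$ and replace $b$ by its real or imaginary part, chosen to be nonzero on $G_1$. Otherwise take $\mathbb K=\mathbb C$. In both cases $b(G_1)$ is a nonzero real subspace of $\mathbb K$ invariant under $\mu(E)$, so it equals $\mathbb K$. Thus $\rho(e)x=\mu(e)x+b(e)$ defines a homomorphism $E\to\mathrm{Aff}(\mathbb K)$ that maps $G_1$ onto the translations.

*The submersion.* Choose a smooth $\rho$-equivariant map $x:Y\to\mathbb K$. Lemma 4.1 gives a submersion $u:Y\to\mathbb R$ equivariant for $\log|\mu|$. The map $(x,e^u):Y\to\mathbb H_{\mathbb K}$ is equivariant. Its differential reaches all horizontal directions along $G_1$-orbits, and $du\ne0$. So it is a submersion, and we compose it with $\widetilde N\to Y$. ∎

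### Molino theory

We recall the facts needed from [14]; see also [15, §2]. Let $\widehat M$ be a component of the transverse orthonormal frame bundle of $\mathcal F$.

- The lifted foliation $\widehat{\mathcal F}$ has a canonical transverse parallelism.
- Its leaf closures are the fibres of a map $p:\widehat M\to W$, which is locally trivial as a bundle of foliated manifolds.
- A fibre $N_0$ carries a $G$-Lie foliation with dense leaves. Here $G$ is simply connected, and its Lie algebra $\mathfrak g$ is the *structural algebra*.
- The *central sheaf* $\mathcal C$ is a locally constant sheaf of transverse fields. They commute with the parallelism and span $\ker dp/T\widehat{\mathcal F}$. In transverse charts with values in $G\times(\text{open subset of }W)$, they are the infinitesimal left translations of $G$.

By [2] (see [15, Lemma 7 and Theorem 9]), the pullback of $\xi(\mathcal F)$ to $\widehat M$ is $\log|\det|$ of the holonomy of $\mathcal C$, up to a sign fixed by conventions. The image of $\pi_1\widehat M$ in $\pi_1M$ has finite index.

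We also use Fedida's theorem [14, §4.2]. For a $G$-Lie foliation of a closed manifold, the developing map from the universal cover to $G$ is an equivariant fibre bundle whose fibres are the lifted leaves.

**Proposition 4.3.** *Suppose that $\mathfrak g$ has type (S) and dimension at most $d$. Let $Z\to W$ be a smooth map from a nilmanifold. After replacing $Z$ by a cover of degree bounded in terms of $d$, the pullback $\delta$ of $\xi(\mathcal F)$ to $N=Z\times_W\widehat M$ has the following properties.*

1. *Up to sign, $\delta$ is a sum of at most $d^2(d+2)$ classes $\log|\lambda|$, with each $\lambda$ a submersive character of $N$.*
2. *If $\delta\neq0$, or if $\mathfrak g$ is not unimodular, then $\delta$ is nonsingular.*

*Proof.* Over the contractible space $\widetilde Z$, the foliated bundle is trivial. By Fedida's theorem, the leaves in $\widetilde N=\widetilde N_0\times\widetilde Z$ are the fibres of a submersion onto $Y=G\times\widetilde Z$.

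Deck transformations act on $Y$ and preserve $\mathcal C$, so they normalize the group $G$ of left translations. Those in $\pi_1N_0$ act as left translations. Let $E$ be the group of transformations of $Y$ generated by $G$ and $\pi_1N$. It is a Lie group with identity component $G$ and quotient $\pi_1Z$, and $Y\to Z$ is a principal $E$-bundle. This is a model for $N$, and
$$\delta=\pm\log|\det\operatorname{Ad}|\circ\operatorname{hol}.$$

Write $\mathfrak g=\mathfrak s\oplus\mathfrak r$ as in Lemma 4.2. The image of $E$ in $\mathrm{GL}(\mathfrak r_{\mathbb C})$ is solvable. By the Lie–Kolchin–Mal'cev theorem [20, Ch. 3], it has a triangularizable subgroup of index bounded in terms of $d$. The preimage of this subgroup contains $G$, because a connected Lie group has no proper subgroup of finite index. Pass to the corresponding cover of $Z$.

Automorphisms of $\mathfrak s$ preserve the Killing form, so they have determinant $\pm1$. Now (1) follows from Lemma 4.2, and (2) from Lemma 4.1. ∎

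## 5. Algebraic periods and non-realizability

**Proof of Theorem B.** We may assume that $\mathcal F$ is not taut. Let $\gamma_0$ be any smooth loop in $\widehat M$ on which $\xi(\mathcal F)$ has nonzero period. Apply Proposition 4.3 to $p\circ\gamma_0:S^1\to W$. A power of $\gamma_0$ lifts to $N$, so $\delta\ne0$, and $\delta$ is therefore nonsingular.

Theorem D(a) gives $\gamma\in\Lambda(N)$ with $\delta(\gamma)\ne0$. By Proposition 4.3(1), $e^{\delta(\gamma)}$ is algebraic. Projecting $\gamma$ to $M$ proves the first assertion.

If $\mathfrak g$ is unimodular, then $\delta$ factors through $\pi_1S^1$. So the period on $\gamma_0$ is a rational multiple of $\delta(\gamma)$, and its exponential is algebraic. Every loop in $M$ has a power that lifts to $\widehat M$, which proves the second assertion. ∎

**Proof of Theorem C.** The developing map gives a model with $E=Y=G$ and $Z$ a point. By Lie's theorem, $\operatorname{Ad}G$ is triangularizable over $\mathbb C$.

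Let $\chi:G\to\mathbb R$ be a nonzero continuous homomorphism. By Lemma 4.1 and Theorem D(a), some loop $\gamma$ with homology class in $\Lambda(M)$ satisfies $\chi(\operatorname{hol}\gamma)\ne0$. By Lemma 4.2, all eigenvalues of $\operatorname{Ad}(\operatorname{hol}\gamma)$ have algebraic absolute value. So the elements in the statement lie in no hyperplane of $G/[G,G]$. ∎

**Proof of Corollary 1.** If a closed manifold carries a $\mathfrak g_s$-Lie foliation, Theorem C gives a real $t\ne0$ with $e^t$ and $e^{st}$ both algebraic. This leaves countably many values of $s$. The Gelfond–Schneider theorem excludes irrational algebraic $s$. Finally, a structural algebra is the transverse algebra of a Lie foliation on the closed manifold $N_0$. ∎

**Proof of Corollary 2.** The group $G$ acts simply transitively on the hyperbolic plane, so we identify the two. A foliation realizing the pseudogroup would be a $G$-Lie foliation with holonomy group contained in $\Gamma$. By Theorem C, some $\tau^m(1-\tau)^n$ with $(m,n)\ne(0,0)$ would be algebraic. This contradicts the transcendence of $\tau$.

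It remains to prove compact generation. This means that, on some relatively compact open set $U$ meeting all orbits, the restricted pseudogroup has finitely many generators, each extending within the pseudogroup to a neighbourhood of the closure of its domain.

Write $(q,a)$ for the map $x\mapsto qx+a$, and put $Q=\langle\tau,1-\tau\rangle\subset\mathbb R_{>0}$. Then $\Gamma$ consists of the pairs with $q\in Q$ and $a$ in the integer span of $Q$. It is dense in $G$. Let $S$ consist of the three generators and their inverses.

*Claim. For each compact $K\subset G$ there is a compact $K'$ such that every element of $\Gamma\cap K$ is a word in $S$ with all prefixes in $K'$.*

Choose $c\ge|\log\tau|$ so that $J=\{q\in Q:|\log q|\le c\}$ contains the dilations occurring in $\Gamma\cap K$. Consider the identities
$$q=q\tau+q(1-\tau),\qquad q=\frac q\tau-\frac{q(1-\tau)}\tau .$$
Apply the first repeatedly to terms above $J$, and the second to terms below $J$. This expresses every $q\in Q$ as an integer combination of elements of $J$.

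If finitely many real numbers and their sum all lie in $[-m,m]$, they can be ordered so that all partial sums lie in $[-m,m]$. To do this, choose a term of sign opposite to the current sum whenever possible.

Applied to logarithms, this observation writes each $(q,0)$ with $q\in J$ as a word with uniformly bounded prefixes. The same then holds for $(1,\pm q)=(q,0)(1,\pm1)(q,0)^{-1}$. For $(q,a)\in\Gamma\cap K$, write $a=\sum\pm q_i$ with $q_i\in J$, ordered so that the partial sums are uniformly bounded. The product $\prod(1,\pm q_i)\cdot(q,0)$ proves the claim.

Now let $U\subset G$ be nonempty, open and relatively compact, and take $K=\overline U\,\overline U^{-1}$. Suppose that $g$ and $\gamma g$ lie in $U$, with $\gamma\in\Gamma$. The claim, applied to $\gamma^{-1}$, joins these two points by left multiplications by elements of $S$, staying inside the compact set $K'^{-1}\overline U$.

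Choose a finite set $\Omega\subset\Gamma$ containing $1$ such that $\Omega^{-1}U$ covers this compact set. Move each intermediate point into $U$ by an element of $\Omega$. We obtain a path in $U$ whose steps lie in the finite set $\Omega S\Omega^{-1}$. Since $\Gamma$ acts freely, the restrictions of these globally defined maps generate the pseudogroup on $U$. ∎

## 6. Deformation invariance of tautness

Leaf closures can change discontinuously in a family. The next lemma lets us apply Theorem D on one fixed manifold.

**Lemma 6.1.** *Let $X$ be a closed manifold, and let $p_n:(X,g_n)\to W_n$ be Riemannian submersions with connected fibres. Suppose that the $g_n$ converge smoothly to a metric, and that the distributions $\ker dp_n$ are bounded in every $C^k$ norm.*

*After passing to a subsequence, there are a closed manifold $N$ and embeddings $\iota_n:N\to X$ converging smoothly to an embedding, with $\iota_n(N)=p_n^{-1}(Z_n)$. Each $Z_n$ is a submanifold of $W_n$ that is covered by a nilmanifold with uniformly bounded degree.*

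*Proof.* We use induction on $\dim X$. By O'Neill's formulas, the curvature tensors of the $W_n$ and each of their covariant derivatives are uniformly bounded.

Suppose that $\operatorname{diam}W_n\to0$ along a subsequence. Gromov's almost flat manifold theorem [5] says that a closed $m$-manifold with $|\mathrm{sec}|\cdot\operatorname{diam}^2\le\varepsilon(m)$ has a nilmanifold cover of degree bounded in terms of $m$. So we can take $N=X$.

Otherwise the diameters are bounded below. Choose $w_n\in W_n$ and define
$$\phi_n(w)=\int_{T_wW_n}\operatorname{dist}(w_n,\exp_wv)\,k(v)\,dv,$$
where $k\ge0$ is a smooth radial kernel of integral one with fixed small support. The oscillations of the $\phi_n$ are bounded below.

Their derivatives of each order are uniformly bounded. To see this, pull back by the exponential map to a tangent ball of fixed small radius. There the metric has uniformly bounded derivatives, and $\phi_n$ is the integral of a $1$-Lipschitz function against a uniformly smooth kernel. No lower bound on the injectivity radius of $W_n$ is needed.

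A subsequence of $\phi_n\circ p_n$ therefore converges smoothly to a nonconstant function on $X$. Let $X_1$ be a component of a nonempty regular level set of the limit. For large $n$, the same level set of $\phi_n\circ p_n$ has a component that is a graph over $X_1$, and these components converge smoothly to $X_1$.

The fibres of $p_n$ are connected, so each such component is the full preimage of a hypersurface in $W_n$. Transported to $X_1$, the restricted submersions satisfy the hypotheses of the lemma. The induction hypothesis completes the proof. ∎

**Proof of Theorem A.** Suppose that both taut and non-taut foliations occur. Fix a norm on $H^1(M;\mathbb R)$. By Nozawa's continuity theorem [16, Theorem 1], the function $\|\xi(\mathcal F_t)\|$ takes every value in some interval $[0,\varepsilon]$, with $\varepsilon>0$, on a compact parameter interval.

Only countably many classes have all their periods equal to logarithms of algebraic numbers. So there is a convergent sequence $t_n$ such that the classes $\xi_n=\xi(\mathcal F_{t_n})$ avoid this countable set and tend to $0$. These foliations are not taut, so their structural algebras $\mathfrak g_n$ have type (S). By Theorem B, no $\mathfrak g_n$ is unimodular. Their dimensions are bounded in terms of the codimension.

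Identify the frame bundles with one manifold $\widehat M$, so that the lifted foliations and their parallelisms vary smoothly with $t$. Choose smoothly varying vector fields representing the parallelisms. Choose smoothly varying metrics for which these fields are orthonormal and perpendicular to the leaves. The basic fibrations $p_n:\widehat M\to W_n$ are then Riemannian submersions.

The normal bundle of $\widehat{\mathcal F}_t$ has a connection defined by $\nabla_XY=[X,Y]$ whenever $X$ is tangent to the leaves or is one of the chosen fields. This connection varies smoothly with $t$, and sections of the central sheaf are parallel. Thus $\ker dp_n/T\widehat{\mathcal F}_{t_n}$ is a parallel subbundle. Locally it is obtained from a single fibre by radial parallel transport. Hence the distributions $\ker dp_n$ are bounded in every $C^k$ norm.

Apply Lemma 6.1, and then apply Proposition 4.3 to the nilmanifolds covering the $Z_n$. We obtain covers of one closed manifold $N$, of uniformly bounded degree. There are only finitely many such covers, so after passing to a subsequence they are all the same cover $N'$.

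Let $\delta_n\in H^1(N';\mathbb R)$ be the pullback of $\xi_n$. The maps $N'\to M$ are mutually homotopic for large $n$, so $\delta_n\to0$.

By Proposition 4.3(2), every $\delta_n$ is nonsingular. By Theorem D(a), its restriction to $\Lambda(N')$ is nonzero. By Proposition 4.3(1) and Theorem D(b), these restrictions lie in a finite set. This contradicts $\delta_n\to0$ and proves the first assertion.

It remains to check the two cases in which the hypothesis is automatic.

*No free subgroups.* The maps $\pi_1N_0\to\pi_1\widehat M$ and $\pi_1\widehat M\to\pi_1M$ have abelian kernels. So the dense holonomy group $\Gamma\subset G$ of $N_0$ contains no non-abelian free group. By the Tits alternative, $\operatorname{Ad}\Gamma$ is virtually solvable. Since $\Gamma$ is dense and $G$ is connected, $G$ is solvable.

*Codimension at most three.* Suppose that $\mathfrak g$ does not have type (S). Then a Levi factor acts nontrivially on the radical, so the radical has dimension at least $2$ and $\dim\mathfrak g\ge5$.

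By Molino theory, $\mathfrak g$ is an algebra of germs of Killing fields on a transversal, so $\dim\mathfrak g\le6$. Its isotropy subalgebra has dimension at least $2$ and embeds in $\mathfrak{so}(3)$, so it equals $\mathfrak{so}(3)$. The Levi factor has dimension at most $4$, so it is $\mathfrak{so}(3)$. The radical is then its irreducible three-dimensional module.

Thus $\mathfrak g$ is perfect, and hence unimodular. Also $\dim\mathfrak g=6=\operatorname{codim}\widehat{\mathcal F}$, so $W$ is a point. The holonomy of $\mathcal C$ therefore lies in $\operatorname{Ad}G$ and has determinant $1$. So $\xi(\mathcal F)=0$, and $\mathcal F$ is taut. ∎
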